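\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\def\Z{\mathbb Z}
\def\hh{\mathbf h}
\def\kk{\mathbf k}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\sA{\mathsf A}
\def\sC{\mathsf C}
\def\sM{\mathsf M}
\def\sZ{\mathsf Z}

\title{Zero sum and simple generalized Heffter arrays\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mella and Traetta constructed zero sum and simple generalized Heffter arrays (GHAs) over cyclic groups for certain sequences of row and column weights, all divisible by $4$. We determine all the sequences that can occur, for arrays relative to any subgroup whose index exceeds an absolute constant. The obvious necessary conditions suffice: the Gale--Ryser condition, weights at least $3$, and a parity condition in groups of even order.

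For constant weights we obtain arrays that are simple in the natural ordering, on any sufficiently dense set of entries. In particular, a globally simple Heffter array H$(m,n;h,k)$ exists for all but finitely many admissible quadruples $(m,n,h,k)$. This proves the modular form of Archdeacon's existence conjecture, strengthened by global simplicity, up to finitely many cases.
\end{abstract}

\section{Introduction}
Heffter arrays were defined by Archdeacon \cite{A} in connection with orthogonal cycle systems and biembeddings; see \cite{PD} for a survey. Mella and Traetta \cite{MT} extended the notion to rows and columns of different weights. We recall their definition for cyclic groups and multiplicity one.

For $x\in\Z_v$, let $\|x\|$ be the element of $\{x,-x\}$ lying in $[0,\lfloor v/2\rfloor]$, and for $X\subseteq \Z_v$ let $X^+=\{\|x\| : x\in X\}\setminus\{0\}$. A \emph{line} of a matrix is a row or a column, and its \emph{weight} is the number of its nonzero entries.

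\begin{defn}
Let $S\subseteq[1,\lfloor\frac{v-1}2\rfloor]$, and let $\hh=(h_1,\dots,h_m)$ and $\kk=(k_1,\dots,k_n)$ be sequences of positive integers. A GHA$_S(m,n;\hh,\kk)$ over $\Z_v$ is an $m\times n$ matrix with row weights $\hh$ and column weights $\kk$ whose nonzero entries, in absolute value, list each element of $S$ once.

It is \emph{zero sum} if every line sums to $0$. It is \emph{simple} if the nonzero entries of each line can be ordered so that no proper run of consecutive terms sums to $0$. It is \emph{naturally simple} (or \emph{globally simple} \cite{CMPP}) if the left-to-right and top-to-bottom orderings have this property.
\end{defn}

Constant sequences are written simply as $h$ and $k$. A Heffter array H$(m,n;h,k)$ is a zero sum GHA$_{[1,nk]}(m,n;h,k)$ over $\Z_{2nk+1}$.

A zero sum GHA$_S(m,n;\hh,\kk)$ satisfies the following \emph{necessary conditions}.
\begin{enumerate}
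\item[(N1)] There is a $\{0,1\}$-matrix with $|S|$ ones, row weights $\hh$ and column weights $\kk$. By the Gale--Ryser theorem \cite{R}, this means that $|S|=\sum h_i=\sum k_j$ and that, for each $t\in[1,n]$, the $t$ largest terms of $\kk$ sum to at most $\sum_i\min(h_i,t)$.
\item[(N2)] Every weight is at least $3$.
\item[(N3)] If $v$ is even, then $S$ has an even number of odd elements.
\end{enumerate}
Indeed, a zero sum line cannot have weight $1$, and with weight $2$ it would repeat an absolute value. Condition (N3) holds because the sum of all entries is $0$.

Archdeacon conjectured that an H$(m,n;h,k)$ exists whenever $3\le h\le n$, $3\le k\le m$ and $mh=nk$ (see \cite{A,MP}); we call such parameters \emph{admissible}. The conjecture is known for arrays with no zero entry \cite{ABD}, for square arrays \cite{ADDY,CDDY,DW}, and for many rectangular families \cite{MP,PT}. Global simplicity has mostly been studied for square arrays whose lines sum to zero over $\Z$, which requires $nk\equiv0,3\pmod 4$. That case is now nearly complete \cite{BCDY,CMPP,PKY,PY}, whereas results on rectangular globally simple arrays are sparse, as noted in \cite{PY}.

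For nonconstant weights, the closest result is \cite[Theorem 1.8]{MT}. It gives zero sum and simple GHAs with $S=(\Z_v\setminus U)^+$, where $U$ is a subgroup of odd index and order $u$, with $u=1$ or $4\mid u$, and $v\equiv u\pmod{16}$. All weights there are multiples of $4$, and they are either constant or repeated in a prescribed pattern. Our main result removes every restriction on the weights once the index is large.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $U$ be a subgroup of $\Z_v$ of index at least $q_0$, containing $v/2$ if $v$ is even, and let $S=(\Z_v\setminus U)^+$. There exists a zero sum and simple GHA$_S(m,n;\hh,\kk)$ over $\Z_v$ if and only if \textup{(N1)--(N3)} hold.
\end{theorem}

Taking $U=\{0\}$ covers the classic setting for every odd $v\ge q_0$. For even $v$, condition (N3) reads $8\mid v$ when the index is even, and $8\mid v-|U|$ when it is odd. The hypothesis on the index cannot simply be dropped (Example \ref{index3}).

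For constant weights we can prescribe the ordering, and $S$ need not come from a subgroup.

\begin{theorem}\label{uniform}
There are absolute constants $\varepsilon>0$ and $v_0$ with the following property. Let $v\ge v_0$ and $S\subseteq[1,\lfloor\frac{v-1}2\rfloor]$, with $v-2|S|\le\varepsilon v$. There exists a zero sum and naturally simple GHA$_S(m,n;h,k)$ over $\Z_v$ if and only if $(m,n,h,k)$ is admissible, $|S|=nk$, and \textup{(N3)} holds.
\end{theorem}

\begin{cor}\label{arch}
A globally simple Heffter array H$(m,n;h,k)$ exists for all but finitely many admissible $(m,n,h,k)$.
\end{cor}

Both theorems come from a result on matrices that can be cut into bounded $3$-connected pieces, stated in Section \ref{tiles} and proved in Section \ref{filling}. Its proof combines a near-perfect hypergraph matching with Montgomery's distributive absorption \cite{Mo}. The general scheme, including the assembly of absorbers with many options from absorbers with two, follows the work of M\"uyesser and Pokrovskiy on groups \cite{MuP}; see also \cite{MPS}. What is particular to Heffter arrays is a switcher based on changes of sign, the control of partial sums in rows and columns at once, and the choice of the nonzero cells.

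Theorem \ref{uniform} is proved in Section \ref{sec:uniform} and Theorem \ref{main} in Section \ref{sec:general}. Section \ref{sec:dec} gives the consequence for cycle decompositions.

\section{Terminology and notation}
We identify a $\{0,1\}$-matrix with the bipartite graph whose vertices are its lines and whose edges are its nonzero \emph{cells}. The \emph{skeleton} of a matrix is obtained by replacing its nonzero entries with $1$.

A \emph{flow} on a bipartite graph is a map from its edges to $\Z_v$ that sums to $0$ at each vertex. This is the usual notion if all edges are directed from rows to columns. Every cycle carries a flow with values alternately $1$ and $-1$. For a vertex set $W$, the edges leaving $W$ form a \emph{cut}, whose size is denoted by $\partial(W)$.

An element of $\Z_v$ is \emph{even} if it lies in $2\Z_v$, and \emph{odd} otherwise. Thus all elements are even when $v$ is odd.

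Besides McDiarmid's bounded differences inequality \cite{McD}, we use the following results.

\begin{theorem}[Kahn {\cite[Theorem 1.2]{K}}]\label{kahn}
For all $r$ and $\delta>0$ there is $\sigma>0$ such that the following holds. Give nonnegative weights to the edges of a hypergraph whose edges have size at most $r$. Suppose that the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight less than $\sigma$. Then there is a matching of size at least $1-\delta$ times the total weight.
\end{theorem}

\begin{lemma}[Montgomery \cite{Mo}; see {\cite[Lemma 4.2]{MPS}}]\label{template}
Let $p$ be sufficiently large and $0\le r\le p$. There is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Z$ where $|X|=3p$, $|Y|=2p$ and $|Z|=p+r$, which has a perfect matching after the deletion of any $r$ vertices of $Z$.
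\end{lemma}

The cited statement has $r=p$; the other cases follow by deleting vertices of $Z$.

\begin{theorem}[Seymour \cite{Se}]\label{six}
Every bridgeless graph has an integer flow with values in $\{\pm1,\dots,\pm5\}$.
\end{theorem}

\begin{theorem}[Kuang and Wang \cite{KW}; Nguyen, Tran and Vu \cite{NTV}]\label{graham}
There is an absolute constant $n_0$ such that every set of at least $n_0$ nonzero elements of a finite abelian group has an ordering whose partial sums are pairwise distinct.
\end{theorem}

Theorem \ref{graham}, from two recent preprints, is used only to order the lines of weight greater than $n_0$ in Theorem \ref{main}. The existence of the zero sum arrays, Theorem \ref{uniform} and Corollary \ref{arch} do not depend on it.

\section{Tiled matrices}\label{tiles}

\begin{defn}
A $\{0,1\}$-matrix $B$ with no zero line is \emph{$K$-tiled} if its rows and its columns are partitioned into intervals, called \emph{bands}, such that every nonzero submatrix $F$ formed by a row band and a column band is a \emph{tile}. This means that $F$, as a graph on all the lines of the two bands, is $3$-connected, has at most $K$ edges, and has a distinguished cell $e_F$ such that:
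\begin{enumerate}
\item[(T1)] $e_F$ lies on a $4$-cycle $Q_F$ of $F$, and is neither the first nor the last cell of $F$ in its row or in its column;
\item[(T2)] either $F$ is a connected component of $B$, or $e_F$ lies in a subgraph of $F$ isomorphic to $K_{3,4}$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{fill}
For every $K$ there are $\varepsilon>0$ and $v_0$ such that the following holds for $v\ge v_0$. Let $S\subseteq[1,\lfloor\frac{v-1}2\rfloor]$ satisfy $v-2|S|\le\varepsilon v$ and \textup{(N3)}. Then every $K$-tiled matrix $B$ with $|S|$ ones is the skeleton of a zero sum and naturally simple GHA$_S$ over $\Z_v$.
\end{theorem}

In this section and the next, $B$ and $S$ are as in Theorem \ref{fill}. In this section, implied constants depend only on $K$.

\subsection{Fillings of a tile}
We prescribe the partial sums of each line at the places where it passes from one tile to the next. If a line $\ell$ meets the tiles $F_1,\dots,F_s$, in this order, its \emph{checkpoints} are distinct elements $c_0(\ell),\dots,c_{s-1}(\ell)$ of $\Z_v$, and we put $c_s(\ell)=c_0(\ell)$. We require that
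\begin{equation}\label{band}
\sum_{\ell\in I}c_j(\ell)=0\qquad\text{for every band $I$ and every $j$.}
\end{equation}
For now, fix any such system of checkpoints.

A \emph{filling} of a tile $F$ is a map $\phi:E(F)\to\Z_v$ whose sum on each line $\ell$ of $F$ is $c_j(\ell)-c_{j-1}(\ell)$, where $F$ is the $j$-th tile on $\ell$. By \eqref{band}, these prescribed sums add up to $0$ over the rows and also over the columns. Since $F$ is connected, fillings exist, and they form a coset of the group of flows. The entries of a filling sum to $0$, so an even number of them are odd.

The \emph{coordinates} of $\phi$ are its entries $\phi(f)$ together with, for each line $\ell$ whose cells in $F$ are $f_1,\dots,f_r$, the sums
\[
c_{j-1}(\ell)+\phi(f_1)+\dots+\phi(f_i),\qquad 1\le i<r.
\]
Each coordinate gives a \emph{point}. An entry $x$ gives the \emph{label} $\|x\|$, and a sum $x$ on the line $\ell$ gives the \emph{position} $(\ell,x)$. Two coordinates, or two points, are of the same \emph{kind} if both correspond to labels, or both to positions on one line.

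To prove Theorem \ref{fill} it suffices to fill all the tiles so that the labels list $S$ and the positions are distinct from each other and from the checkpoints. Indeed, each line $\ell$ then sums to $0$, and its partial sums, translated by $c_0(\ell)$, are pairwise distinct.

A coordinate is \emph{tied} to a cell $f$ if it is $\phi(f)$, or if it is a sum with $i=1$ and $f=f_1$, or with $i=r-1$ and $f=f_r$. In the last two cases it equals a checkpoint $\pm\,\phi(f)$. Since $r\ge3$, two coordinates of the same kind are never tied to the same cell. By (T1), only $\phi(e_F)$ is tied to $e_F$.

\begin{lemma}\label{basic}
Let $\phi$ be a uniformly random filling of a tile $F$.
\begin{enumerate}
\item Each coordinate is uniform on $\Z_v$, and two coordinates not tied to the same cell are independent. Hence the points of $\phi$ are distinct with probability $1-O(1/v)$.
\item For each $y\in S$ there is a choice of sign such that, given $\phi(e_F)=\pm y$, every other coordinate is uniform and the points of $\phi$ are distinct with probability $1-O(1/v)$.
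\item The four entries on $Q_F$ are independent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\psi,\psi'$ be coordinates not tied to the same cell. It suffices to find a cycle whose flow changes one of them by $\pm1$ and leaves the other fixed, since adding a uniform multiple of this flow preserves the law of $\phi$. If both are tied, take a cycle through one of the two cells that avoids the other.

Otherwise, say that $\psi$ is an untied sum on the line $\ell$. It divides the cells of $F$ on $\ell$ into two parts, each of size at least $2$. We take one cell from each part and join their other ends by a path avoiding $\ell$.
\begin{itemize}
\item If $\psi'$ is tied to $g$, we avoid $g$; this is possible because $F-\ell-g$ is connected.
\item If $\psi'$ is an untied sum on $\ell'\ne\ell$, we avoid $\ell'$; this is possible because $F-\ell-\ell'$ is connected.
\item If $\psi'$ is an untied sum on $\ell$, we may assume it is the longer sum, and we take both cells among its terms.
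\end{itemize}

(2) Put $e=e_F$. The other coordinates are uniform by (1). A cut $\{e,f,g\}$ gives a relation $\phi(e)\pm\phi(f)\pm\phi(g)=\kappa$, with $\kappa$ constant. If $F$ is a component of $B$, then its fillings are flows and $\kappa=0$ for every such cut. Otherwise there is at most one such cut, by (T2), since the only cuts of $K_{3,4}$ of size $1$, $2$ or $3$ are the stars of its vertices of degree $3$. As $y\neq -y$, we can choose the sign so that $\phi(e)\ne\kappa$ for all these cuts.

Let $f,g\neq e$ be distinct cells. If $\{e,f,g\}$ is a cut, then $\phi(f)=\pm\phi(g)$ forces $2\phi(f)$ to take one of two given values, which has probability $O(1/v)$. If it is not a cut, some cycle through $f$ avoids $e$ and $g$, so $\phi(f)\pm\phi(g)$ is uniform.

The difference of two sums on a line $\ell$ is the sum of $\phi$ over an interval $J$ of cells not containing $f_1$. If $J=\{e\}$, it is nonzero. Otherwise it is uniform: use a cycle through $f_1$ and a cell of $J\setminus\{e\}$, closed up in $F-\ell-e$.

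(3) Every component of $F-V(Q_F)$ has at least three neighbours on $Q_F$. As $Q_F$ has no chord, each of its vertices has a neighbour outside it. So $F-E(Q_F)$ is connected, and any four values on $Q_F$ extend to a filling.
\end{proof}

A filling with $\phi(e_F)=\pm y$, for the sign in Lemma \ref{basic}(2), is said to be \emph{rooted at $y$}.

\begin{lemma}\label{pairs}
Fill all tiles independently and uniformly.
\begin{enumerate}
\item If $F\ne F'$ share no checkpoint, then with probability $1-O(v^{-2})$ at most one pair consisting of a coordinate of $F$ and a coordinate of $F'$ gives equal points.
\item For any two distinct points, the expected number of tiles whose filling has both is $O(1/v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(\psi,\psi')\ne(\chi,\chi')$ be two pairs, each consisting of coordinates of the same kind. By Lemma \ref{basic}(1), both pairs give equal points with probability $O(v^{-2})$, unless $\psi\neq\chi$ are tied to a cell $f$ of $F$ and $\psi'\ne\chi'$ are tied to a cell $f'$ of $F'$. In that case one pair consists of entries, because $f$ and $f'$ cannot share both their row and their column. The two equations are then
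\[
\phi(f)=\pm\phi'(f')\qquad\text{and}\qquad c\pm\phi(f)=c'\pm\phi'(f'),
\]
where $c\ne c'$ are checkpoints of one line. They have $O(1)$ solutions $(\phi(f),\phi'(f'))$.

(2) Independent coordinates contribute $O(v^{-2})$ for each of the $O(v)$ tiles. Coordinates tied to the same cell contribute $O(1/v)$, and do so for only $O(1)$ tiles. Indeed, a row position and a column position determine the cell, while a label and a position leave at most two choices for the checkpoint.
\end{proof}

\subsection{Switchers and sockets}
Let $F_1,\dots,F_5$ be distinct tiles, and let $\sigma_a$ be the $\pm1$ flow on $Q_{F_a}$ with $\sigma_a(e_{F_a})=1$. Index the four cells of $Q_{F_a}$ by the integers $b\in[1,5]\setminus\{a\}$, giving index $2$ to $e_{F_1}$ and index $1$ to $e_{F_2}$. For a filling $\theta_a$ of $F_a$, let $u_{ab}$ be the product of $\sigma_a$ and $\theta_a$ at the cell of index $b$.

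An \emph{$(x,t)$-switcher} is a choice of fillings $\theta_1,\dots,\theta_5$ with
\[
u_{12}=x,\qquad u_{21}=x+t,\qquad u_{ab}+u_{ba}=-t\quad\text{for }\{a,b\}\ne\{1,2\}.
\]
These fillings are its first state, and the fillings $\theta_a+t\sigma_a$ are its second state. Passing to the second state replaces $u_{ab}$ by $-u_{ba}$ for $\{a,b\}\ne\{1,2\}$, and replaces $(u_{12},u_{21})$ by $(x+t,x+2t)$. So the only change in the list of labels is that $\|x\|$ becomes $\|x+2t\|$.

Switchers exist by Lemma \ref{basic}(3). In a uniformly random $(x,t)$-switcher, the $u_{ab}$ with $a<b$ and $(a,b)\neq(1,2)$ are independent and uniform. This gives two properties, valid in either state.
\begin{enumerate}
\item[(S1)] For fixed $x$ and $t$, every coordinate other than the entries at $e_{F_1}$ and $e_{F_2}$ is uniform. Indeed, each of the five fillings is uniform, subject only to these two entries.
\item[(S2)] If $(x,t)$ is uniform on $\Z_v^2$, then any two of the five fillings are independent and uniform, since so are their eight entries on the two $4$-cycles. Hence the points of the state are distinct with probability $1-O(1/v)$.
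\end{enumerate}

\begin{lemma}\label{socket}
Let $y_1,\dots,y_s\in S$ have the same parity, with $1\le s\le100$. Take a tile $F$ and $5s(|E(F)|-1)$ further tiles. There is a random choice of $s$ ways to fill all these tiles, called the states of a \emph{socket}, such that:
\begin{enumerate}
\item in state $i$ the tile $F$ is rooted at $y_i$, and the list of all the other labels does not depend on $i$;
\item the vector of all coordinates of all states, except the $s$ roots, is uniform on a coset of a subgroup of a power of $\Z_v$, and each of its terms takes any given value with probability $O(1/v)$;
\item with probability $1-O(1/v)$, each state has distinct points.
\end{enumerate}
\end{lemma}
\begin{proof}
Independently choose uniform fillings $\phi_i$ of $F$ rooted at $y_i$, and uniform elements $w_f\in\Z_v$ for the cells $f\ne e_F$. Condition on the event that all the differences $w_f-\phi_i(f)$ are even. This event is nonempty, because we may obtain each $\phi_i$ from $\phi_1$ by adding an even multiple of the flow on $Q_F$. It is a fibre of an affine map to a group of bounded order, so the conditioning multiplies probabilities by $O(1)$.

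For each pair $(i,f)$, choose a uniform solution $t$ of $2t=w_f-\phi_i(f)$. Then choose a uniform $(\phi_i(f),t)$-switcher on five tiles assigned to this pair. The law of $(\phi_i(f),t)$ has bounded density with respect to the uniform law on $\Z_v^2$.

In state $i$, fill $F$ with $\phi_i$, put the switchers $(i,f)$ in their second state, and put all other switchers in their first state. Then every $\|\phi_j(f)\|$ and every $\|w_f\|$ is used once, which gives (1). The whole outcome is a uniform solution of a linear system, so (2) follows from Lemma \ref{basic}(2) and (S2).

For (3), two points of one switcher are dealt with by (S2), and two points of one $\phi_j$ by Lemma \ref{basic}(2). By (S1), among the remaining pairs we need only consider labels given by $y_i$, the $\phi_j(f)$, the $w_f$, and the midpoints $z_{j,f}=\phi_j(f)+t$. Note that $2z_{j,f}=\phi_j(f)+w_f$. For each such pair, twice the sum and twice the difference both contain some $w_f$ or $\phi_j(f)$ with coefficient $\pm1$ or $\pm2$ which, before the conditioning, is uniform and independent of the other terms. So they vanish with probability $O(1/v)$.
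\end{proof}

\section{Filling a tiled matrix}\label{filling}
We now prove Theorem \ref{fill}. Choose $\rho$ small in terms of $K$, then $\zeta$ small in terms of $\rho$, then $\varepsilon$ small in terms of $\zeta$, and let $v$ be large. Asymptotic notation refers to $v\to\infty$ and is uniform over tiles, lines and points; the constant in $O_K(\cdot)$ depends only on $K$.

At most $\varepsilon v$ labels lie outside $S$. Since all weights are at least $3$, every line has weight at most $|S|/3\le v/6$, and so meets at most $v/18$ tiles.

\subsection{A colouring of the points}
Colour all points independently. A label receives colour $\sM$, $\sA$ or $\sZ$ with probability $1-\rho-\zeta$, $\rho$ or $\zeta$, respectively. A position receives colour $\sM$, $\sA$, $\sZ$ or $\sC$ with probability $\frac15$, $\frac1{10}$, $\frac1{10}$ or $\frac35$, respectively.

Let $C$ be a large constant depending only on $K$. A \emph{pattern} is a uniformly random element of a coset of a subgroup of $\Z_v^s$, with $s\le C$, each of whose terms takes any given value with probability at most $C/v$. Each term is read as a label or as a position on a specified line. There are $v^{O(1)}$ patterns, because a subgroup of $\Z_v^s$ has a set of $s$ generators.

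Fix a pattern and $s$ colours, and consider the probability that the points of the pattern have these colours. Recolouring a point $p$ changes it by at most the probability $a_p$ that $p$ occurs in the pattern. We have $a_p\le2C^2/v$ and $\sum a_p\le C$. By McDiarmid's inequality, this function of the colouring is within $v^{-1/3}$ of its mean, except with probability $2\exp(-v^{1/3}/C^3)$.

We fix a colouring for which this holds for all patterns and all colours. It has the following properties.
\begin{enumerate}
\item[(P1)] If the points of a pattern are distinct with probability $1-\delta$, then they have prescribed colours with probability within $\delta+v^{-1/3}$ of the product of the probabilities of those colours.
\item[(P2)] In any pattern, all the points have colour $\sA$ with probability at least $\rho^C-v^{-1/3}$, and all have colour $\sZ$ with probability at least $\zeta^C-v^{-1/3}$.
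\end{enumerate}
A pattern meets a given set of $\delta v$ points with probability at most $2C^2\delta$. So (P2) yields:
\begin{enumerate}
\item[(P3)] Given an event of probability $1-O(1/v)$, a pattern has an outcome in this event with all points of colour $\sA$, avoiding any given $O_K(\zeta v)$ points. It also has one with all points of colour $\sZ$, avoiding any given $O_K(\varepsilon v)$ points.
\end{enumerate}

By (P1), each line has $(\frac35+o(1))v$ positions of colour $\sC$. We choose the checkpoints among these, one band and one index $j$ at a time. Since $\frac35-\frac1{18}>\frac12$, more than $v/2$ values are always available on each line. Thus we may choose $c_j(\ell)$ freely on all but two lines of the band, and satisfy \eqref{band} on the last two by the pigeonhole principle. No position of colour $\sC$ will be used again.

\subsection{The absorber}
Set aside a family $\cL$ of $l=\lceil3K\varepsilon v\rceil$ tiles and a disjoint family $\cP$ of $b=2Kl$ tiles. Let $r=O_K(\varepsilon v)$ be their total number of cells.

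Suppose that $v$ is even. Each $F\in\cP$ has a filling with exactly one odd entry on $Q_F$. Let $o_F$ be its total number of odd entries, which is even. Adding the flow on $Q_F$ gives a filling with $o_F+2$ odd entries. Put
\[
r_1=\sum_{F\in\cP}(o_F+1),\qquad r_0=r-r_1 .
\]
If $v$ is odd, put $r_0=r$ and $r_1=0$, and ignore all references to odd labels below.

Let $Z_0$ and $Z_1$ be the sets of even and of odd labels in $S$ with colour $\sZ$, and let $Z=Z_0\cup Z_1$. By (P1), $\zeta v/5\le|Z_i|\le\zeta v$. Put $p_i=|Z_i|-r_i\geq r_i$, and choose a set $Y_i\subseteq S$ of $2p_i$ labels of colour $\sA$ and parity $i$. Take the graph of Lemma \ref{template} with classes $X_i$ and $Y_i\cup Z_i$.

For each vertex of $X_0\cup X_1$ in turn, build a socket on new tiles whose roots are the neighbours of that vertex. By Lemma \ref{socket} and (P3), we can arrange that each state has distinct points, and that all points other than the roots have colour $\sA$ and avoid $Y_0\cup Y_1$, the labels outside $S$, and the points of the earlier sockets. This involves $O_K(\zeta v)$ tiles and points in all.

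Let $\cA$ be the family of tiles used. Let $A$ consist of $Y_0\cup Y_1$ and all labels of the sockets other than their roots. A perfect matching in Lemma \ref{template} selects a state of each socket, so we obtain:
\begin{enumerate}
\item[$(*)$] If $Z'\subseteq Z$ has exactly $r_i$ elements in $Z_i$ for $i=0,1$, then $\cA$ can be filled so that the labels list $A\cup(Z\setminus Z')$ and the positions are distinct and of colour $\sA$.
\end{enumerate}

Let $\cM$ be the family of tiles outside $\cA\cup\cL\cup\cP$. By $(*)$, it has $|S|-|A|-|Z|$ cells. Write $S\setminus(A\cup Z)=R\cup T$, where $R$ has colour $\sA$ and $T$ has colour $\sM$. Then $\rho v/4\le|R|\le\rho v\le|\cM|$.

\subsection{Filling almost all tiles}
\begin{lemma}\label{almost}
All but at most $3\varepsilon v$ tiles of $\cM$ can be filled with distinct labels from $R\cup T$ and distinct positions of colour $\sM$.
\end{lemma}
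\begin{proof}
Call $|R|$ of the tiles of $\cM$ \emph{special}. For a special tile $F$, let $\phi_F$ be a uniform filling rooted at a uniformly chosen $y\in R$. For the other tiles, let $\phi_F$ be a uniform filling. In both cases the law of $\phi_F$ has bounded density with respect to the uniform law on fillings.

Call a coordinate, and its point, \emph{free} unless it is a root. Let $\pi_F$ be the product, over the free coordinates of $F$, of the probability of colour $\sM$ for a point of that kind. Give a filling $\phi$ of $F$ the weight $\Pr(\phi_F=\phi)/\pi_F$ if all its free points have colour $\sM$, and weight $0$ otherwise.

Apply (P1) and Lemma \ref{basic}, conditioning on the root if there is one. We find that the fillings of each tile have total weight $1+o(1)$. The same holds for the fillings, over all special tiles, rooted at a given $y\in R$.

For a point $p$ of colour $\sM$, let $L(p)$ be the total weight of the fillings containing $p$, counted with multiplicity. Fix a kind of point. Let $\Omega$ be the set of points of that kind with colour $\sM$, and let $\nu$ be the number of free coordinates of that kind in $\cM$. Then $\sum_{p\in\Omega}L(p)=(1+o(1))\nu$. We claim that
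\begin{equation}\label{variance}
\sum_{p\in\Omega}\Big(L(p)-\frac{\nu}{|\Omega|}\Big)^2=o(\nu).
\end{equation}

Expand $\sum L(p)^2$ as a sum over pairs of free coordinates of this kind, $\psi$ of $F$ and $\psi'$ of $F'$. Take $\phi_F$ and $\phi_{F'}$ to be independent, using two copies if $F=F'$. The term of this pair is $1/(\pi_F\pi_{F'})$ times the probability that $\psi$ and $\psi'$ give the same point and that all free points have colour $\sM$. Every term is $O(1/v)$, and there are only $O(\nu)$ terms in which $F$ and $F'$ are equal or share a checkpoint.

Consider any other term. Given the roots, $\psi$ and $\psi'$ are uniform. So the event $\psi=\psi'$ has probability $1/v$, and conditioning on it changes the law of neither filling. Given the roots and this event, the free coordinates other than $\psi'$ form a pattern. By Lemmas \ref{basic} and \ref{pairs}(1) and the bounded densities, its points are distinct with probability $1-O(1/v)$, on average over the roots.

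By (P1), the event $\psi=\psi'$ therefore contributes $(1+o(1))/(\gamma v)$, where $\gamma$ is the probability of colour $\sM$ for this kind. For labels, the event $\psi=-\psi'$ contributes the same amount. Since $|\Omega|$ is $(1+o(1))\gamma v$ for positions and $(1+o(1))\gamma v/2$ for labels, the term is at most $(1+o(1))/|\Omega|$. Hence
\[
\sum_{p\in\Omega}L(p)^2\le(1+o(1))\frac{\nu^2}{|\Omega|}+O\Big(\frac{\nu}{v}\Big),
\]
and \eqref{variance} follows because $\nu=O(v)$.

For labels we have $\nu=|T|\le|\Omega|$. By \eqref{variance} and the Cauchy--Schwarz inequality, the excesses $\max(L(p)-1,0)$ sum to $o(v)$. In particular, the fillings with a label outside $S$ have total weight at most $\varepsilon v+o(v)$.

For positions on a line we have $\nu\le v/6$, so $\nu/|\Omega|\le 9/10$. The excess at $p$ is then at most $10(L(p)-\nu/|\Omega|)^2$. Summing \eqref{variance} over all lines, the excesses again total $o(v)$.

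Discard the fillings with a repeated point, whose total weight is $O(1)$, and those with a label outside $S$. Then lower the weights until every tile and every point carries weight at most $1$. The remaining weight is at least $|\cM|-2\varepsilon v$.

Regard each filling as a hyperedge consisting of its tile and its points; it has size at most $3K+1$. By Lemmas \ref{basic}(1) and \ref{pairs}(2), any two vertices lie in hyperedges of total weight $O(1/v)$. Theorem \ref{kahn} gives a matching of size at least $|\cM|-3\varepsilon v$.
\end{proof}

\subsection{Completing the array}
Apply Lemma \ref{almost}. The unused labels of $R\cup T$ are as many as the unfilled cells of $\cM$, so there are at most $l$ of them. Assign them as roots to distinct tiles of $\cL$. Using Lemma \ref{basic} and (P3), fill one at a time all the tiles of $\cL$ and the remaining tiles of $\cM$. We do so with distinct new points of colour $\sZ$, apart from the roots, and with labels in $S$.

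Let $j$ be the number of labels of $Z_1$ now used. Then $j\le K(l+3\varepsilon v)\le b$.

Suppose that $v$ is even. Every filling has an even number of odd entries. Apply this to $\cL\cup\cM$ and to any filling of $\cA$ given by $(*)$. It follows that the number of odd elements of $S$ is congruent to $r_1-j$ modulo $2$. By (N3), $j\equiv r_1\equiv b\pmod2$.

Fill $(b-j)/2$ of the tiles $F\in\cP$ with $o_F+2$ odd entries, and the others with $o_F$ odd entries, again using distinct new points of colour $\sZ$ and labels in $S$. This is possible by (P3), because the fillings congruent to a given one modulo $2$ form a coset of relative size at least $2^{-K}$. Exactly $r_1$ labels of $Z_1$ have now been used. If $v$ is odd, fill $\cP$ in the same way, with no parity requirement.

The tiles outside $\cA$ have $|R|+|T|+r$ cells and contain every label of $R\cup T$. So they use exactly $r$ labels of $Z$, of which $r_1$ are odd. Property $(*)$ now fills $\cA$ with precisely the remaining labels of $S$. This proves Theorem \ref{fill}.\qed

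\section{Naturally simple uniform GHAs}\label{sec:uniform}
Theorem \ref{uniform} follows from Theorem \ref{fill} and the next lemma. Corollary \ref{arch} is the case $v=2nk+1$ and $S=[1,nk]$.

\begin{lemma}
For every admissible $(m,n,h,k)$ there is a $10^8$-tiled $m\times n$ matrix with row weights $h$ and column weights $k$.
\end{lemma}
\begin{proof}
Let $d=\gcd(h,k)$, $h=dh'$ and $k=dk'$. Then $m=tk'$ and $n=th'$ for some integer $t\ge d$, and $t$ is a sum of integers in $[d,2d-1]$. By forming a block diagonal matrix, it suffices to treat $m=ck'$ and $n=ch'$ with $d\le c<2d$. Our matrix is a $k'\times h'$ grid of copies of a $c\times c$ matrix $P$ with all weights $d$.

We use the fact that $3$-connectivity is preserved by adding an edge, or a vertex with at least three neighbours.

\smallskip\noindent\emph{Case 1: $d<784$.} Let $P$ be circulant, with ones on $d$ consecutive diagonals. If $d\geq 3$, these include the diagonals $j-i\equiv0,\pm1$. Split each of $k'$ and $h'$ into parts between $4$ and $7$, leaving it whole if it is at most $3$. This cuts the grid into subgrids $F$, each of $a\times b$ copies of $P$, with fewer than $10^8$ cells and all weights at least $3$.

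Each $F$ is $3$-connected:
\begin{itemize}
\item If $d=1$, then $F=K_{a,b}$ with $a,b\ge3$.
\item If $d=2$, then $a,b\ge2$, and $F$ is a cycle with each vertex replaced by at least two twins.
\item If $d\ge3$, then $P$ has a spanning prism or M\"obius ladder, and $F$ arises from $P$ by adding twins.
\end{itemize}

If $\max(a,b)\ge3$, say $b\ge a$, let $e_F$ be the second cell of a column through the second copy of $P$. It lies in a $K_{3,b}$ formed by twin columns, and (T1) holds. If $\max(a,b)\le2$, then $a=k'$ and $b=h'$ are coprime, so $d\ge3$ and we may take $e_F=(2,2)$. Condition (T2) holds because $F$ is a whole component unless $\max(a,b)\ge4$.

\smallskip\noindent\emph{Case 2: $d\ge784$.} Partition $[1,c]$ into intervals of length $28$ or $29$, and use them as bands for both rows and columns. In each resulting submatrix, mark the cells whose local indices satisfy $|i-j|\le3$. These cells form a spanning $3$-connected graph, built from the leading $K_{4,4}$ by adding vertices of degree at least $3$. Thus any $P$ with ones in all marked cells is tiled, with $e_F=(2,2)$, and so is the grid.

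It remains to choose $c-d<c/2$ unmarked cells in every line as the zeros of $P$. By the max-flow min-cut theorem, this is possible if any $x$ rows and $y$ columns span at least $(c-d)(x+y-c)$ unmarked cells. By symmetry, assume that $x\le y$; we may also assume that $x+y>c$. Each line has at most $7c/28=c/4$ marked cells, so it suffices to show that
\[
x\Big(y-\frac c4\Big)-\frac c2(x+y-c)=\Big(x-\frac c2\Big)\Big(y-\frac c2\Big)+\frac{c^2}4-\frac{cx}4
\]
is nonnegative. This is clear for $x\ge c/2$. For $x<c/2$ the expression is smallest at $y=c$, where it equals $cx/4$.
\end{proof}

\section{Simple GHAs with arbitrary weights}\label{sec:general}
Assume the hypotheses of Theorem \ref{main} and (N1)--(N3). Put $N=|S|$ and $u=|U|$, so that $v=2N+u$. As $q_0$ is large, so are $v$ and $N$. Implied constants in this section are absolute.

Take $n_0\ge5$ as in Theorem \ref{graham}, let $K=9n_0^2$, and call a line \emph{short} if its weight is at most $n_0$.

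\begin{defn}
A \emph{brick} in a skeleton is a subgraph obtained from a $3$-connected bipartite graph, its \emph{model}, by possibly identifying some vertices on the same side. The model must contain a $4$-cycle and have at most $K$ edges. Every short line meeting the brick must have all its cells in the brick, and must come from a single vertex of the model.
\end{defn}

Bricks are $3$-edge-connected. We shall cover almost all of a suitable skeleton with bricks, and fill the rest greedily.

\subsection{Choosing the skeleton}
\begin{lemma}\label{bricks}
There is a $\{0,1\}$-matrix with weights $\hh$ and $\kk$ in which edge-disjoint bricks cover all but $O(N^{4/5})$ cells.
\end{lemma}
\begin{proof}
Start from any matrix given by (N1). We may replace a submatrix by any other with the same row and column weights. Let $D=N^{1/5}$. Call a line \emph{heavy} if its weight exceeds $D$, and \emph{light} otherwise. There are at most $2N^{4/5}$ heavy lines.

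We use the following consequence of Ryser's algorithm \cite{R}. If the rows of a submatrix are listed by nonincreasing weight, we may assume that the ones of each column form at most two intervals. Indeed, fill the columns in turn, placing the ones in the rows of largest remaining weight and preferring later rows in case of a tie. The remaining weights stay nonincreasing, and the usual exchange argument shows that the procedure never fails.

\smallskip\noindent\emph{1. Pieces.} Suppose that a light row has $a$ cells in light columns, called its \emph{stubs}, and $b$ cells in heavy columns. List the light rows by lexicographically nonincreasing $(b,a)$. Apply the above to the submatrix of light rows and heavy columns, and group the rows into consecutive triples.

Discard (that is, leave uncovered) the rows left over and the triples on which $(b,a)$ is not constant. This costs $O(D^3)$ cells. A heavy column \emph{splits} a triple if it has a one in just one or two of its rows; each column splits at most four triples. Discard these cells. If a triple is split and at most $n_0$ cells remain in each of its rows, discard the whole triple. This costs $O(N^{4/5})$ cells.

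Each surviving triple has $a$ stubs per row and $b^*$ common heavy columns, where $a+b^*\ge3$. Divide these $a+b^*$ items into as few groups as possible, of sizes between $3$ and $n_0$. A group of $\alpha$ stubs and $\beta$ heavy columns, together with its triple, is a \emph{row piece} of type $(\alpha,\beta)$. A surviving short row has all its cells in one piece.

Define \emph{column pieces} symmetrically. In the submatrix of heavy rows and heavy columns, again sort the rows, apply Ryser's algorithm and form triples. Discard the rows left over, the cells of splitting columns, and the triples with at most two common columns. At a cost of $O(N^{4/5})$ cells, the rest divides into pieces of types $(0,\beta)$ with $3\le\beta\le n_0$. Every piece with $\alpha=0$ is a brick $K_{3,\beta}$.

\smallskip\noindent\emph{2. Joining the stubs.} Erase the submatrix of light rows and light columns. Repeat the following step as long as at least $N^{4/5}$ row pieces and at least $N^{4/5}$ column pieces with stubs are unused.

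Among these, take a most frequent row type $(\alpha,\beta)$ and a most frequent column type $(\alpha',\beta')$. Choose $\alpha'$ row pieces and $\alpha$ column pieces of these types, on disjoint triples, with no cell yet placed between the chosen rows and columns. This is possible because each choice excludes only $O(D^2)$ pieces. For $s=1,2,3$, join the $s$-th rows of the chosen row pieces to the $s$-th columns of the chosen column pieces, forming three copies of $K_{\alpha',\alpha}$.

If $\beta=\beta'=0$, these copies are three bricks. Otherwise, say $\beta\ge1$, and we claim that the copies and the remaining cells of the chosen pieces form one brick. In its model, each heavy line of each piece is a separate vertex, called a \emph{hub}, with one neighbour in each copy.

Every vertex of a copy has three paths to distinct hubs that run inside its copy and share only their first vertex. For a column, use its own hubs and those of its neighbours, noting that $\alpha'+\beta'\ge3$. The same works for a row if $\beta'\ge1$. If $\beta'=0$, then $\alpha'\ge3$, so a row with $\beta<3$ reaches the hubs of $3-\beta\le\alpha$ other rows through distinct columns.

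After the deletion of any two vertices, every remaining vertex therefore reaches a hub, and some copy is intact and adjacent to all remaining hubs. So the model is $3$-connected. It has at most $K$ edges. It contains a $4$-cycle, since either $\max(\beta,\beta')\ge2$ or $\alpha,\alpha'\ge2$. This proves the claim.

\smallskip\noindent\emph{3. The remaining stubs.} When the process stops, the unused row stubs and column stubs are equal in number, and there are $O(N^{4/5})$ of them. If no step was made, restore the erased submatrix. Otherwise more than $2D^2$ stubs remain on each side, and we pair them arbitrarily into new edges.

Suppose that a new edge $xy$ is parallel to another edge. Choose a new edge $x'y'$ with $x'$ not adjacent to $y$ and $y'$ not adjacent to $x$; at most $2D^2$ edges fail this condition. Replace the two edges by $xy'$ and $x'y$. Repeating this removes all parallel edges.
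\end{proof}

The next step is an edge-switching argument in the spirit of Edmonds \cite{E}.

\begin{lemma}\label{cuts}
In Lemma \ref{bricks}, we may assume that the graph $H$ formed by the uncovered cells has no cut of size $1$ or $2$.
\end{lemma}
\begin{proof}
For each vertex of degree $1$ or $2$ in $H$, move a brick through that vertex into $H$. Now $H$ has minimum degree at least $3$ and still has $O(N^{4/5})$ edges.

Partition $V(H)$ into \emph{classes}, two vertices being equivalent if no cut of size at most $2$ separates them. Suppose that a component has a cut of size $1$ or $2$. We show how to decrease the number of classes while keeping the minimum degree at least $3$ and adding at most $K$ edges to $H$. This proves the lemma.

On the two sides of the cut, choose minimal nonempty sets $W$ and $W'$ with $\partial(W),\partial(W')\le2$. Call a vertex of $W$ a \emph{port} if it has a neighbour outside $W$. We claim that $H[W]$ has an edge $xy$, joining two non-ports, that lies in no cut of $H[W]$ of size at most $2$.

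By minimality, for any partition $W=W_1\cup W_2$ into nonempty sets, the number of edges between the parts is
\[
\tfrac12\big(\partial(W_1)+\partial(W_2)-\partial(W)\big)\ge2.
\]
Equality requires two ports $p$ and $p'$, one in each part and each with one edge leaving $W$. So the $2$-edge cuts of $H[W]$, if there are any, are its minimum $p$--$p'$ cuts, and their $p$-sides are closed under intersection.

Since $|W|\ge3$, there is a non-port, and one of its neighbours is also a non-port. This edge proves the claim unless some $2$-edge cut has a $p$-side with at least two vertices. In that case let $W_1$ be a minimal such side. Then no $2$-edge cut separates two vertices of $W_1\setminus\{p\}$.

Moreover, $W_1\setminus\{p\}$ spans an edge. Otherwise each of its vertices would send at least two edges out of $W_1$, so it would be a single vertex carrying both edges of the cut, and $p$ would have degree at most $2$. The claim follows.

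Choose $x'y'$ in $W'$ in the same way, with $x$ and $x'$ rows. Neither $xy'$ nor $x'y$ is an edge of $H$. If one of them lies in a brick, move that brick into $H$. This merges two classes and creates no new one.

Otherwise replace $xy$ and $x'y'$ by $xy'$ and $x'y$. A cut shrinks only if it contained both deleted edges, and then its size drops by at most $2$ from at least $6$. So no class is split. A cut that now has size at most $2$ contained neither deleted edge. If it separated $x$ from $x'$, it would contain both new edges and also an old one, since $x$ and $x'$ were in one component. Hence the classes of $x$ and $x'$ merge.
\end{proof}

\subsection{Filling the uncovered cells}
\begin{lemma}\label{greedy}
The graph $H$ has a flow whose absolute values are distinct elements of $S$ and for which every short line of $H$ has a simple ordering.
\end{lemma}
\begin{proof}
Let $M=O(v^{4/5})$ be the number of edges of $H$. If $u\le v^{9/10}$, put $V=\Z_v$ and $g=0$. Otherwise put $V=U$, and let $g$ be the flow given by Theorem \ref{six}. In this case no value of $g$ lies in $U$, as the index of $U$ is at least $6$.

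We first fix the orderings. At a short line $\ell$, group the edges according to the component of $H-\ell$ that they enter. Each group is a cut, so it has at least three edges. List one edge from each group, then a second edge from each group in the same order, and then the rest. No proper nonempty interval $J$ of this list is a union of groups. Hence some cycle has exactly one edge in $J$.

Contraction creates no cut of size $1$ or $2$. A multigraph with between $1$ and $M$ edges and no such cut has a loop or has all nonzero degrees at least $3$, so it has a cycle of length $O(\log v)$. We can therefore partition $E(H)$ into sets $C_1,\dots,C_s$ of size $O(\log v)$, where $C_i$ is a cycle after the contraction of $C_1,\dots,C_{i-1}$.

Extend $C_i$ to a cycle of $H$ using edges of these earlier sets, and let $z_i$ be its $\pm1$ flow. The $z_i$ generate all integer flows: from any flow, subtract suitable multiples of $z_s,z_{s-1},\dots,z_1$ in turn.

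We construct $f=g+\sum t_iz_i$ by choosing $t_s,t_{s-1},\dots,t_1\in V$, in this order. We require the following to be nonzero:
\begin{itemize}
\item $f(e)\pm f(e')$, for distinct edges $e,e'$ in the same $C_i$;
\item the sum of $f$ over each proper nonempty interval at each short line.
\end{itemize}
These are $O(M\log v)$ affine functions of $t_1,\dots,t_s$, with integer coefficients in $[-2,2]$. None has all its coefficients zero, because some cycle contains $e$ but not $e'$, and by the choice of the orderings. Each function excludes at most two values of the last variable to be chosen among those it involves.

The choice of $t_i$ also fixes the values of $f$ on $C_i$, each of the form $\pm t_i$ plus a known element. We require them to lie outside $U$ and to differ in absolute value from all values fixed earlier.

If $V=\Z_v$, at most $O((M+u)\log v)<v$ values of $t_i$ are excluded in total. If $V=U$, the values of $f$ automatically lie outside $U$, and at most $O(M\log v)<u$ values are excluded. So every $t_i$ can be chosen.
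\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was shown in the introduction. For sufficiency, take the skeleton of Lemma \ref{cuts} and fill $H$ using Lemma \ref{greedy}. Let $S'\subseteq S$ be the set of unused labels. The values of a flow sum to $0$, so $S'$ satisfies (N3). Also
\[
v-2|S'|=u+O(v^{4/5})\le\varepsilon v
\]
when $q_0$ is large, where $\varepsilon$ is given by Theorem \ref{fill} for $K=9n_0^2$.

Form the block diagonal matrix whose blocks are the models of the bricks. Order the lines of each model so that some cell of a $4$-cycle satisfies (T1), which is possible since all degrees are at least $3$. This matrix is $K$-tiled, every tile being a component, and it has $|S'|$ ones. Fill it by Theorem \ref{fill} and transfer the entries to the bricks. The result is a zero sum GHA$_S(m,n;\hh,\kk)$.

A short line either lies entirely in $H$ or is a line of one model, so it has a simple ordering. Any other line has more than $n_0$ nonzero entries, all distinct. Theorem \ref{graham} orders them with distinct partial sums. As the last of these sums is $0$, no proper run sums to $0$.
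\end{proof}

\begin{ex}\label{index3}
Theorem \ref{main} is false for subgroups of index $3$, even in arbitrarily large groups. Let $n\ge5$ be odd, $v=9n$, $U=3\Z_v$ and
\[
\hh=\Big(n,\ n-1,\ \frac{n+1}2,\ \frac{n+1}2\Big),\qquad \kk=(3,\dots,3).
\]
Conditions (N1)--(N3) hold. In a zero sum GHA with these parameters, the three nonzero entries of each column would be nonzero modulo $3$, and hence congruent modulo $3$. The first two rows would then agree modulo $3$ in all columns but one, so their sums could not both vanish.
\end{ex}

\section{GHAs and orthogonal decompositions}\label{sec:dec}
By \cite[Section 6]{MT}, the rows and the columns of a zero sum and simple GHA$_S$ generate two orthogonal $\Z_v$-regular cycle decompositions of the Cayley graph with connection set $S$. For $S=(\Z_v\setminus U)^+$, this graph is the complete multipartite graph $K_q[u]$ with $q=v/u$ parts of size $u=|U|$. Theorem \ref{main} therefore removes, for large $q$, the requirement in \cite{MT} that the cycle lengths be multiples of $4$.

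\begin{cor}
Let $U$ and $S$ be as in Theorem \ref{main}, and let \textup{(N1)--(N3)} hold. Then $K_q[u]$ has two orthogonal $\Z_v$-regular cycle decompositions, the first with $v$ cycles of length $h_i$ for each $i$, and the second with $v$ cycles of length $k_j$ for each $j$.
\end{cor}

\section{Conclusions and further remarks}
Theorem \ref{main} characterizes the weight sequences of zero sum and simple GHAs relative to subgroups of large index. Theorem \ref{uniform} does the same for naturally simple uniform GHAs on dense sets in large cyclic groups.

The constants are very large and we have not computed them. Our results therefore do not replace the explicit constructions of \cite{MT} for small orders or small indices, and Archdeacon's conjecture is left open for finitely many parameters. Our lines sum to zero in $\Z_v$ but not necessarily in $\Z$, so we make no claim about integer Heffter arrays.

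Two questions remain. What is the least index for which Theorem \ref{main} holds in all large cyclic groups? By Example \ref{index3}, it exceeds $3$. Can the arrays of Theorem \ref{main} always be made naturally simple? For large index, Theorem \ref{fill} shows that they can whenever the weights are realized by a matrix with tiles of bounded size.

\end{document}
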